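\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Ch}{Ch}

\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\DSS}{\textup{\textsf{DSS}}}
\newcommand{\Cov}{\textup{\textsf{Cov}}}

\title{On Internally Unbounded Models}
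\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Internal approachability, disjoint club sequences, pcf theory, equiconsistency}
\subjclass[2020]{03E05, 03E04, 03E45, 03E55}

\begin{document}

\begin{abstract}
Krueger showed that internal unboundedness and internal stationarity can differ for models of size $\aleph_1$, and the problem has remained open for larger models. We prove in $\ZFC$ that the two notions coincide at $\aleph_2$, at every successor of an uncountable regular cardinal, at every weakly Mahlo cardinal, and at every regular cardinal above $\beth_\omega$. A weak pcf hypothesis gives the same conclusion at all regular cardinals above $\aleph_1$. We also show that disjoint club sequences can exist only on $\aleph_2$, and that separating internal unboundedness from internal approachability is equiconsistent with a Mahlo cardinal, which answers a question of Levine.
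\end{abstract}

\maketitle

\section{Introduction and Background}

Arguments with an uncountable elementary submodel often need the model to contain many of its own small subsets. Foreman and Todor\v{c}evi\'c \cite{FT} considered four requirements of this kind for a model of regular uncountable size $\mu$. In decreasing order of strength, the model can be \emph{internally approachable}, \emph{internally club}, \emph{internally stationary}, or \emph{internally unbounded}. They asked whether these notions are really different, and Krueger took up the problem in a series of papers \cite{K07,K08a,K08b,K09}. He separated the first notion from the second, and the second from the third, both at $\aleph_1$ and at larger cardinals. Levine \cite{Levine} obtained the latter separation at two successive cardinals. Each of the two has since been obtained on an infinite interval \cite{Jakob1,JL}.

The remaining separation, between internally stationary and internally unbounded models, has been known only for $\mu=\aleph_1$ (see the introduction to \cite{Jakob2}). In that case it is tied to \emph{disjoint club sequences}, which Friedman and Krueger \cite{FK} used to solve a problem of Abraham and Shelah \cite{AS}. Our main result shows that the restriction to $\aleph_1$ is not a shortcoming of the available forcing methods:

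\begin{theorem}\label{main}
Let $\mu\ge\aleph_2$ be regular, and assume that one of the following holds:
\begin{enumerate}[\textup{(}a\textup{)}]
\item $\mu=\nu^+$, where $\nu$ is regular or $\nu<\aleph_\nu$;
\item $\mu>\beth_\omega$;
\item $\mu$ is weakly Mahlo;
\item for some regular uncountable $\rho<\mu$, every singular $\gamma<\mu$ of cofinality $\rho$ satisfies $\pp(\gamma)\le\mu$.
\end{enumerate}
Then for every regular $\Theta>\mu$, all but nonstationarily many internally unbounded $N\in[H(\Theta)]^\mu$ are internally stationary.
\end{theorem}

Thus $\ZFC$ refutes the separation at $\aleph_2,\aleph_3,\dots,\aleph_{\omega+1}$, and so on. Under Shelah's Strong Hypothesis, which says that $\pp(\gamma)=\gamma^+$ for all singular $\gamma$, clause (d) refutes it at every regular $\mu\ge\aleph_2$. We have not been able to drop the hypotheses altogether. An exception would lie below $\beth_\omega$, would be weakly inaccessible or the successor of a singular fixed point of the $\aleph$-function, and would violate (d) at every cofinality at once. We know of no model with such a cardinal.

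The idea is to look at a filtration of $N$ just below a point of uncountable cofinality $\rho<\mu$. We show that club many members of the filtration below that point can be reconstructed inside $N$ from sets of size less than $\rho$. To find these small sets we adapt arguments from Shelah's work on strong covering \cite{Sh580}. His theorems at $\mu$ use agreement about $\mu^+$ or square sequences, and neither is available here. What we add is the descent from $\mu$ to $\rho$, together with the reconstruction that leads back up. For $\mu=\aleph_2$ the resulting proof is quite short.

For sequences on $\mu^+$, the same idea works with no hypothesis on $\mu$:

\begin{theorem}\label{sequences}
Let $\mu\ge\aleph_2$ be regular. Then there is no disjoint club sequence on $\mu^+$. If there is a disjoint stationary sequence on $\mu^+$, then $\mu\cap\cof(\omega)$ has a nonreflecting stationary subset.
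\end{theorem}

Gilton and Krueger \cite{GK} made a disjoint stationary sequence on $\aleph_2$ coexist with stationary reflection for $\aleph_2\cap\cof(\omega)$, while Levine \cite{Levine} obtained such sequences on both $\aleph_2$ and $\aleph_3$. By Theorem~\ref{sequences}, no model has both of these features. Theorems~\ref{main} and~\ref{sequences} are proved in Section~\ref{sec-zfc}.

Our last theorem concerns consistency strength. When $2^\mu=\mu^+$, separating any two of the four notions on $[H(\mu^+)]^\mu$ makes the approachability property fail, and therefore requires a Mahlo cardinal. Levine asked for the strength without the assumption on $2^\mu$ \cite[Question 2]{Levine}. The old argument cannot be used, because Jakob \cite{Jakob2} forced a separation together with $\mu^+\in I[\mu^+]$, starting from a cardinal $\kappa$ that is $\kappa^+$-supercompact. In Section~\ref{sec-L} we show that this situation implies that $0^\sharp$ exists, and this answers the question:

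\begin{theorem}\label{strength}
Let $\mu<\Theta$ be regular uncountable cardinals, and suppose that $0^\sharp$ does not exist.
\begin{enumerate}
\item If $\mu^+\in I[\mu^+]$, then all but nonstationarily many internally unbounded $N\in[H(\Theta)]^\mu$ are internally approachable.
\item If there is no disjoint stationary sequence on $\mu^+$, then all but nonstationarily many internally unbounded $N\in[H(\Theta)]^\mu$ are internally club.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{mahlo}
If stationarily many $N\in[H(\Theta)]^\mu$ are internally unbounded but not internally approachable, then $\mu^+$ is Mahlo in $L$. The existence of such $\mu$ and $\Theta$, with or without the requirement $\Theta=\mu^+$, is equiconsistent with a Mahlo cardinal.
\end{corollary}

\subsection{Basic Definitions}

Throughout, $\mu<\Theta$ are regular uncountable cardinals and $P_\mu(X)$ is the set of subsets of $X$ of size less than $\mu$. Standard facts about stationary sets and $0^\sharp$ can be found in \cite{Jech}.

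A \emph{filtration} of a set $X$ of size $\mu$ is a $\subseteq$-increasing and continuous sequence $\seq{x_\xi}{\xi<\mu}$ in $P_\mu(X)$ with union $X$. Any two filtrations agree on a club. A set $\mathcal S\subseteq P_\mu(X)$ is stationary, or contains a club, exactly when the same is true of $\{\xi<\mu:x_\xi\in\mathcal S\}$.

\begin{definition}
A set $N\in[H(\Theta)]^\mu$ is called:
\begin{itemize}
\item \emph{internally unbounded} when $N\cap P_\mu(N)$ is cofinal in $P_\mu(N)$,
\item \emph{internally stationary} when $N\cap P_\mu(N)$ is stationary,
\item \emph{internally club} when $N\cap P_\mu(N)$ contains a club,
\item \emph{internally approachable} when it has a filtration all of whose proper initial segments belong to $N$.\footnote{In \cite{Levine} the initial segment of length $\xi$ is required to lie in the member with index $\xi+1$. For the models considered here this can be arranged by adding the initial segments recursively.}
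\end{itemize}
\end{definition}

We say that $N$ is a \emph{$\mu$-model} in $H(\Theta)$ if $N\prec H(\Theta)$, $|N|=\mu$, and $\mu+1\subseteq N$. Such models form a club in $[H(\Theta)]^\mu$. Every element of a $\mu$-model that has size at most $\mu$ is also a subset of it. Following Cox \cite{Cox}, the \emph{external part} of $N$ is $\{\xi<\mu:x_\xi\notin N\}$, where $\seq{x_\xi}{\xi<\mu}$ is a filtration of $N$. It is well defined modulo clubs.

\begin{definition}
A \emph{disjoint stationary sequence} on $\mu^+$ consists of pairwise disjoint stationary sets $\mathcal S_\alpha\subseteq P_\mu(\alpha)$, indexed by the elements $\alpha$ of a stationary set $S\subseteq\mu^+\cap\cof(\mu)$. Its existence is abbreviated $\DSS(\mu^+)$. It is a \emph{disjoint club sequence} if each $\mathcal S_\alpha$ is club in $P_\mu(\alpha)$.
\end{definition}

The statement $\mu^+\in I[\mu^+]$ means that there is a sequence $\seq{b_\beta}{\beta<\mu^+}$ with the following property: club many $\delta<\mu^+$ have a cofinal subset of order type $\cf(\delta)$ whose proper initial segments all lie in $\{b_\beta:\beta<\delta\}$.

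We will sometimes need objects that are too large for $H(\Theta)$.

\begin{proposition}\label{lift}
Let $\lambda=|H(\Theta)|$, so that $\lambda^{<\mu}=\lambda$. Let $\chi$ be a sufficiently large regular cardinal and let $p\in H(\chi)$. All but nonstationarily many $N\in[H(\Theta)]^\mu$ have the form $K\cap H(\Theta)$ for a $\mu$-model $K$ in $H(\chi)$ with $p,\Theta\in K$. In this situation, for any $X\in K$ of size $\lambda$, the set $N$ is internally unbounded \textup{(}respectively, internally stationary\textup{)} if and only if $K\cap P_\mu(X)$ is cofinal \textup{(}respectively, stationary\textup{)} in $P_\mu(K\cap X)$.
\end{proposition}

\begin{proof}
The first assertion holds because the projection of a club contains a club. For the second, note that $P_\mu(H(\Theta))\subseteq H(\Theta)$, and hence $N\cap P_\mu(N)=K\cap P_\mu(H(\Theta))$. A bijection from $H(\Theta)$ to $X$ that lies in $K$ maps $N$ onto $K\cap X$ and carries $N\cap P_\mu(N)$ to $K\cap P_\mu(X)$.
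\end{proof}

\subsection{Covering and pcf Theory}

Clauses (a), (b), and (d) of Theorem~\ref{main} will be used only through the following principle.

\begin{definition}
Let $\rho<\mu$ be regular and uncountable. Then $\Cov(\mu,\rho)$ states that for every $\nu<\mu$ there is a family $\mathcal P\subseteq[\nu]^{\le\rho}$ of size at most $\mu$ such that each $B\in[\nu]^\rho$ meets some member of $\mathcal P$ in a set of size $\rho$.
\end{definition}

\begin{proposition}\label{easycov}
If no cardinal in the interval $(\rho,\mu)$ has cofinality $\rho$, then $\Cov(\mu,\rho)$ holds.
\end{proposition}

\begin{proof}
We define suitable families $\mathcal P_\nu$ by induction on the ordinal $\nu<\mu$. If $|\nu|\le\rho$, take $\{\nu\}$. If $\rho<|\nu|<\nu$, transfer $\mathcal P_{|\nu|}$ by a bijection. If $\nu>\rho$ is a cardinal, then $\cf(\nu)\ne\rho$, so every $B\in[\nu]^\rho$ has a bounded subset of size $\rho$. In this case take $\bigcup_{\alpha<\nu}\mathcal P_\alpha$.
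\end{proof}

We quote three theorems of Shelah. The first is his revised \textsf{GCH}, and the second is a case of his ``cov vs.\ pp'' theorem.

\begin{fact}[Shelah \cite{Sh460}]\label{rgch}
Let $\lambda\ge\beth_\omega$. For all sufficiently large regular $\rho<\beth_\omega$ there is $\mathcal P\subseteq[\lambda]^{\le\rho}$ of size $\lambda$ such that every element of $[\lambda]^\rho$ is a union of fewer than $\rho$ members of $\mathcal P$.
\end{fact}

\begin{fact}[{Shelah \cite[II.5.4]{ShCA}; see also \cite{Eisworth}}]\label{covpp}
Let $\rho<\nu$ be cardinals, with $\rho$ regular and uncountable. There is $\mathcal P\subseteq[\nu]^{\le\rho}$ such that every element of $[\nu]^\rho$ is covered by fewer than $\rho$ members of $\mathcal P$, and
\[
|\mathcal P|\le\nu+\sup\{\pp(\gamma):\gamma\text{ is a cardinal},\ \rho<\gamma\le\nu,\ \cf(\gamma)=\rho\}.
\]
\end{fact}

\begin{fact}[Shelah \cite{ShCA}; see \cite{AM}]\label{pcf}
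Let $b$ be a nonempty set of regular cardinals with $|b|^+<\min b$. Then $\pcf(b)$ has a largest element $\Lambda$, which is regular and satisfies $\min b\le\Lambda\le|\prod b|$. The set $J=\{b'\subseteq b:\pcf(b')\subseteq\Lambda\}$ is an ideal, and there is a sequence of length $\Lambda$ that is increasing and cofinal in $\prod b$ modulo $J$.
\end{fact}

\section{Nonreflection of the External Part}\label{sec-zfc}

\subsection{Reconstructing a Filtration}

We begin by choosing a convenient filtration. Let $N$ be an internally unbounded $\mu$-model, enumerated as $\{n_\xi:\xi<\mu\}$, and let $D=N\cap P_\mu(N)$. By recursion on $\eta<\mu$, choose $a_\eta\in D$ so that
\[
a_\eta\supseteq\{n_\eta\}\cup\bigcup_{\xi<\eta}\Bigl(\{a_\xi\}\cup a_\xi\cup\bigcup(a_\xi\cap D)\Bigr).
\]
This is possible because $\mu$ is regular, so that the set on the right is in $P_\mu(N)$. We call $\seq{a_\xi}{\xi<\mu}$ a \emph{standard chain} for $N$, and we always write
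\[
x_\eta=\bigcup_{\xi<\eta}a_\xi .
\]
Then $\seq{x_\eta}{\eta<\mu}$ is a filtration of $N$.

\begin{proposition}\label{basic}
Let $\eta<\mu$ be a limit ordinal.
\begin{enumerate}
\item If $\xi<\eta$, then $a_\xi\in x_\eta$. If $d\in x_\eta$ and $|d|<\mu$, then $d\subseteq x_\eta$.
\item If $v\in N$ and $|v|<\cf(\eta)$, then $v\cap x_\eta\in N$.
\item Suppose that $z\in N$, that $z\subseteq x_\eta$, and that $a_\xi\in z$ for cofinally many $\xi<\eta$. Then $x_\eta\in N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we have $a_\xi\in a_{\xi+1}$. If $d\in a_\xi$ has size less than $\mu$, then $d\in D$, so $d\subseteq a_{\xi+1}$. For (2), there is $\xi<\eta$ with $v\cap x_\eta=v\cap a_\xi$. For (3), it follows from (1) that $x_\eta=\bigcup\{d\in z:|d|<\mu\}$, and this set is definable from $z$ and $\mu$.
\end{proof}

Clause (2) produces small elements of $N$, and clause (3) recovers a member of the filtration from one small set. The next lemma combines them. Its comparison of two chains follows Shelah's ``painless'' strong covering theorem \cite{Sh580}.

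\begin{lemma}\label{key}
Let $\eta<\mu$ have uncountable cofinality $\rho$. Let $\seq{u_i}{i<\rho}$ be an increasing and continuous sequence of elements of $N$, each of size less than $\rho$. Suppose that $a_\xi\in\bigcup_{i<\rho}u_i$ for cofinally many $\xi<\eta$. Then $x_\xi\in N$ for club many $\xi<\eta$.
\end{lemma}

\begin{proof}
Fix a strictly increasing and continuous sequence $\seq{\eta_i}{i<\rho}$ with limit $\eta$, and let $z_i=u_i\cap x_\eta$. Each $z_i$ belongs to $N$ by Proposition~\ref{basic}(2). For every $i<\rho$ there is $i'\in(i,\rho)$ such that:
\begin{itemize}
\item $z_i\subseteq x_{\eta_{i'}}$,
\item $a_\xi\in z_{i'}$ for some $\xi\in[\eta_i,\eta_{i'})$.
\end{itemize}
The first requirement holds for all large $i'$ because $|z_i|<\rho$. The second holds for all large $i'$ by the hypothesis and Proposition~\ref{basic}(1).

Let $j<\rho$ be a limit ordinal closed under $i\mapsto i'$. By continuity, $z_j=\bigcup_{i<j}z_i$. Hence $z_j\subseteq x_{\eta_j}$, and $a_\xi\in z_j$ for cofinally many $\xi<\eta_j$. Proposition~\ref{basic}(3) now gives $x_{\eta_j}\in N$. The ordinals $\eta_j$ obtained in this way form a club in $\eta$.
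\end{proof}

\begin{lemma}\label{covlemma}
Assume $\Cov(\mu,\rho)$, and let $N$ be an internally unbounded $\mu$-model with a standard chain. For every $\eta<\mu$ of cofinality $\rho$, we have $x_\xi\in N$ for club many $\xi<\eta$. In particular, $N$ is internally stationary.
\end{lemma}

\begin{proof}
Since $a_\eta\in N$ and $|a_\eta|<\mu$, elementarity gives a family $\mathcal P\in N$ of at most $\mu$ subsets of $a_\eta$ as in the definition of $\Cov(\mu,\rho)$. We have $\mathcal P\subseteq N$. Let $c\subseteq\eta$ be cofinal of order type $\rho$. Then $\{a_\xi:\xi\in c\}$ is a subset of $a_\eta$ of size $\rho$, so it meets some $u\in\mathcal P$ in a set of size $\rho$. Take a bijection $e:\rho\to u$ in $N$ and apply Lemma~\ref{key} with $u_i=e[i]$.

Now let $C\subseteq\mu$ be a club, and choose a limit point $\eta$ of $C$ with cofinality $\rho$. Since $\rho$ is uncountable, there is $\xi\in C\cap\eta$ with $x_\xi\in N$.
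\end{proof}

This already settles the case $\mu=\aleph_2$, since $\Cov(\aleph_2,\aleph_1)$ is trivially true. It also shows why $\aleph_1$ is special: there are no points of uncountable cofinality below it. For small $\mu$, Proposition~\ref{easycov} applies to all $\rho$ simultaneously, and we get more:

\begin{corollary}
Suppose that $\aleph_2\le\mu<\aleph_{\omega_1}$ and that $N$ is an internally unbounded $\mu$-model. Then the external part of $N$, computed from a standard chain, is nonstationary in every $\eta<\mu$ of uncountable cofinality. In particular, if every stationary subset of $\aleph_{\omega+1}$ reflects, then every internally unbounded $\aleph_{\omega+1}$-model is internally club.
\end{corollary}

\subsection{Weakly Mahlo Cardinals}

At a weakly Mahlo cardinal we can do without $\Cov(\mu,\rho)$. Here we exploit the fact that the sequence in Lemma~\ref{key} does not itself have to belong to the model. Claims~\ref{tight} and~\ref{generate} adapt two further arguments from \cite{Sh580}.

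\begin{lemma}\label{mahlolemma}
If $\mu$ is weakly Mahlo, then all but nonstationarily many internally unbounded $N\in[H(\Theta)]^\mu$ are internally stationary.
\end{lemma}

\begin{proof}
Let $\lambda=|H(\Theta)|$ and let $\chi_0>2^\lambda$ be regular. Choose $A\prec H(\chi_0)$ of size $\lambda$ with $\lambda+1\subseteq A$ and $P_\mu(A)\subseteq A$. Fix a bijection $F:\lambda\to A$. The structure $\mathfrak A=(A,\in,F,\mu,\lambda)$ has definable Skolem functions, and we write $\Sk$ for its hull operator.

By Proposition~\ref{lift}, we may assume that $N=K\cap H(\Theta)$, where $K$ is a $\mu$-model containing $\Theta$ and $\mathfrak A$. Let $M=K\cap A$. Then $M\prec\mathfrak A$ is a $\mu$-model in $H(\chi_0)$, and $M\cap P_\mu(M)=K\cap P_\mu(A)$. In particular,
\begin{equation}\label{hulls}
\Sk(v)\in M\quad\text{whenever }v\in M\text{ and }|v|<\mu.
\end{equation}
Proposition~\ref{lift} tells us that $M$ is internally unbounded, and that it suffices to prove that $M$ is internally stationary.

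Fix a standard chain for $M$ and a club $C\subseteq\mu$. Since $\mu$ is weakly Mahlo, there is a regular uncountable limit point $\eta$ of $C$ such that $x:=x_\eta$ satisfies $x\prec\mathfrak A$ and $x\cap\mu=\eta$. Any element of $x$ of size less than $\mu$ has size less than $\eta$, so $|x|=\eta$. Let $R$ be the set of regular cardinals in $[\mu,\lambda]$, and for $\kappa\in x\cap R$ let
\[
\Ch(\kappa)=\sup(x\cap\kappa).
\]

\begin{claim}\label{sups}
For $\kappa\in x\cap R$, the ordinal $\Ch(\kappa)$ belongs to $M$, has cofinality $\eta$, and has a club subset contained in $x$.
\end{claim}

\begin{proof}
For $\xi\le\eta$ let $s_\xi=\{\sup B:B\subseteq a_\xi\cap\kappa\}$. This is a subset of $\kappa$ of size less than $\mu$. Since $x\subseteq a_\eta$ and $s_\eta\in M$, we have $\Ch(\kappa)\in s_\eta\subseteq M$. For $\xi<\eta$ we have $s_\xi\in x$, and so $s_\xi\subseteq x$. Hence $x\cap\kappa$ is closed under suprema of sets of size less than $\eta$. It also has size $\eta$ and no largest element, and the remaining assertions follow.
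\end{proof}

\begin{claim}\label{tight}
If $b\in x$, $b\subseteq R$, and $|b|<\mu$, then $\Ch\rest b\in M$.
\end{claim}

\begin{proof}
Note that $b\subseteq x$ and $|b|<\eta$. We may assume that $b$ is nonempty, and we argue by induction on $\Lambda=\max\pcf(b)$. Since $\lambda^{<\mu}=\lambda$, we have $\Lambda\in x\cap R$. Take $J$ and $\seq{f_\alpha}{\alpha<\Lambda}$ in $x$ as in Fact~\ref{pcf}, and let $\delta=\Ch(\Lambda)$. Define $f$ on $b$ by
\[
f(\kappa)=\min\Bigl\{\sup_{\alpha\in E}f_\alpha(\kappa):E\text{ is club in }\delta\Bigr\}.
\]
Then $f\in M$, because $\delta\in M$. As $|b|<\cf(\delta)$, a single club $E$ attains the minimum for every $\kappa\in b$. By Claim~\ref{sups} we may take $E\subseteq x$, and it follows that $f(\kappa)\le\Ch(\kappa)$ for all $\kappa\in b$.

Let $b'=\{\kappa\in b:f(\kappa)<\Ch(\kappa)\}$. Since $|b'|<\eta$, there is $\xi<\eta$ such that the function $g\in\prod b$ given by $g(\kappa)=\sup(a_\xi\cap\kappa)$ is strictly above $f$ on $b'$. We have $g\in x$, so $g\le_J f_\alpha$ for some $\alpha\in x\cap\Lambda$. Increasing $\alpha$, we may assume that $\alpha\in E$. Then
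\[
b''=\{\kappa\in b:f_\alpha(\kappa)<g(\kappa)\}
\]
belongs to $J\cap x$, and $b'\subseteq b''$ because $f_\alpha\le f$ pointwise. By induction, $\Ch\rest b''\in M$. On $b\setminus b''$ the function $\Ch$ agrees with $f$, so $\Ch\rest b\in M$.
\end{proof}

Fix in $M$ a sequence that assigns to each limit ordinal $\delta\le\lambda$ an increasing, continuous, and cofinal function $c_\delta:\cf(\delta)\to\delta$. For $n<\omega$ and $i<\eta$ define
\begin{align*}
z^0_i&=\Sk(i),\\
w^n_i&=\{c_{\Ch(\kappa)}(j):\kappa\in z^n_i\cap R,\ j<i\},\\
z^{n+1}_i&=\Sk\bigl(z^n_i\cup(w^n_i\cap x)\bigr).
\end{align*}
By induction on $n$, the sets $z^n_i$ are subsets of $x$ of size less than $\eta$, and they are increasing and continuous in $i$.

They also belong to $M$. For $n=0$ this follows from \eqref{hulls}. Suppose that $z^n_i\in M$. Then $z^n_i\cap R\subseteq a_\xi\cap R\in x$ for some $\xi<\eta$, so $\Ch\rest(z^n_i\cap R)\in M$ by Claim~\ref{tight}. Therefore $w^n_i\in M$. Since $|w^n_i|<\eta$, Proposition~\ref{basic}(2) gives $w^n_i\cap x\in M$, and then \eqref{hulls} gives $z^{n+1}_i\in M$.

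\begin{claim}\label{generate}
The set $z=\bigcup_{n<\omega}\bigcup_{i<\eta}z^n_i$ is equal to $x$.
\end{claim}

\begin{proof}
We have $z\prec\mathfrak A$ and $\eta\subseteq z\subseteq x$. If $\kappa\in z\cap R$, then $z$ contains $x\cap\ran(c_{\Ch(\kappa)})$, so $\sup(z\cap\kappa)=\Ch(\kappa)$ by Claim~\ref{sups}. Because of $F$, it is enough to prove that $x\cap\lambda\subseteq z$.

Otherwise, let $\alpha$ be the least element of $(x\cap\lambda)\setminus z$, and let $\beta\le\lambda$ be the least element of $z$ above $\alpha$. Then $\beta$ is a limit ordinal and $\mu<\alpha<\beta$. If $\beta$ were regular, we would have $\sup(z\cap\beta)\le\alpha<\Ch(\beta)$, which is impossible. So $\cf(\beta)\in z\cap\beta\subseteq\alpha$. Take a cofinal function $h:\cf(\beta)\to\beta$ in $z$. By elementarity there is $j\in x\cap\cf(\beta)$ with $h(j)>\alpha$, and $j\in z$ by the minimality of $\alpha$. Then $h(j)\in z\cap(\alpha,\beta)$, contradicting the choice of $\beta$.
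\end{proof}

Every $a_\xi$ with $\xi<\eta$ is in $x$, and $\eta$ is regular and uncountable. Hence there is one $n$ such that $a_\xi\in\bigcup_{i<\eta}z^n_i$ for cofinally many $\xi<\eta$. Applying Lemma~\ref{key} with $u_i=z^n_i$, we find $\xi\in C\cap\eta$ with $x_\xi\in M$, as required.
\end{proof}

\subsection{Proving the First Two Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Case (c) is Lemma~\ref{mahlolemma}. In the other cases, Lemma~\ref{covlemma} reduces the problem to finding $\rho$ with $\Cov(\mu,\rho)$.

In case (a), let $\rho=\nu$ if $\nu$ is regular. If $\nu=\aleph_\alpha>\alpha$ is singular, let $\rho=|\alpha|^+$; then $\rho<\nu$, and every limit cardinal below $\mu$ has cofinality less than $\rho$. Either way, Proposition~\ref{easycov} applies.

For the last two cases, observe that if a set of regular size $\rho$ is covered by fewer than $\rho$ sets, then it meets one of them in a set of size $\rho$. So (b) follows from Fact~\ref{rgch} with $\lambda=\mu$, and (d) follows from Fact~\ref{covpp}.
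\end{proof}

For filtrations of an ordinal below $\mu^+$ we can say more, because the members with index of uncountable cofinality are definable from two ordinals. This observation underlies Shelah's construction of partial squares \cite{Sh351}.

\begin{proof}[Proof of Theorem~\ref{sequences}]
Let $\seq{\mathcal S_\alpha}{\alpha\in S}$ be a disjoint stationary sequence on $\mu^+$. Fix bijections $e_\beta:\mu\to\beta$ for $\mu\le\beta<\mu^+$. Choose a $\mu$-model $K$ in a large $H(\chi)$ that contains both sequences and satisfies $\alpha:=K\cap\mu^+\in S$. No element of $\mathcal S_\alpha$ belongs to $K$, since by disjointness $\alpha$ would be definable from it.

Let $\seq{y_\xi}{\xi<\mu}$ be a filtration of $\alpha$. Let $\seq{\alpha_\xi}{\xi<\mu}$ be strictly increasing, continuous, and cofinal in $\alpha$, with $\alpha_0\ge\mu$. There is a club $C\subseteq\mu$ of limit ordinals such that for $\xi\in C$:
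\begin{enumerate}[(i)]
\item $\{\alpha_\zeta:\zeta<\xi\}\subseteq y_\xi\subseteq\alpha_\xi$,
\item $y_\xi\cap\beta=e_\beta[\xi]$ for all $\beta\in y_\xi\setminus\mu$.
\end{enumerate}
The set $E=\{\xi\in C:y_\xi\in\mathcal S_\alpha\}$ is stationary, and $y_\xi\notin K$ for $\xi\in E$.

Suppose that $\eta\in C$ has uncountable cofinality. If $\gamma\in y_\eta$, then $\gamma\in e_{\alpha_\zeta}[\eta]$ for all large $\zeta<\eta$. If $\gamma\notin y_\eta$, then this holds for no $\zeta<\eta$. Therefore
\[
y_\eta=\{\gamma<\alpha_\eta:\gamma\in e_\beta[\eta]\text{ for club many }\beta<\alpha_\eta\},
\]
and so $y_\eta\in K$. This proves that $E\subseteq\cof(\omega)$. Since $\mu\ge\aleph_2$, the set $E$ does not contain a club, and so $\mathcal S_\alpha$ is not club. Thus there is no disjoint club sequence on $\mu^+$.

It remains to show that $E\cap\eta$ is nonstationary whenever $\eta<\mu$ has uncountable cofinality $\rho$. We may assume that $C\cap\eta$ is unbounded in $\eta$, so that $\eta\in C$ and $y_\eta\in K$. Take a club $c\subseteq\alpha_\eta\setminus\mu$ of order type $\rho$ in $K$, and let $d=c\cap y_\eta\in K$. By (i), $d$ is cofinal in $\alpha_\eta$. Each proper initial segment of $d$ has size less than $\rho$, and so is contained in $y_\xi$ for some $\xi<\eta$. It follows that for club many $\xi\in C\cap\eta$, the set $d\cap\alpha_\xi$ is cofinal in $\alpha_\xi$ and contained in $y_\xi$. For such $\xi$, clauses (i) and (ii) give
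\[
y_\xi=\bigcup\{e_\beta[\xi]:\beta\in d\cap\alpha_\xi\}\in K,
\]
and so $\xi\notin E$.
\end{proof}

\section{Internally Unbounded Models Without \texorpdfstring{$0^\sharp$}{0\#}}\label{sec-L}

In this section $\mu$ may be $\aleph_1$. We will show that if $0^\sharp$ does not exist, then an internally unbounded $N$ is the image of $N\cap\mu^+$ under a function whose small pieces belong to $N$. Such a function transfers filtrations of $N\cap\mu^+$ to filtrations of $N$.

\subsection{Tools from \texorpdfstring{$L$}{L}}

We use the following classical results.

\begin{fact}[Jensen, Kunen; see \cite{Jech}]\label{sharp}
Suppose that $0^\sharp$ does not exist. Then every set of ordinals $X$ is contained in a constructible set of size at most $|X|+\aleph_1$, and there is no nontrivial elementary embedding from $L$ to $L$.
\end{fact}

We also need a standard consequence of Jensen's fine structure \cite{Jensen}.

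\begin{proposition}\label{fine}
Suppose that $\gamma$ is an uncountable cardinal in some transitive model of $\ZFC^-$ but is not a cardinal in $L$. Then there are an infinite $\tau<\gamma$, a limit ordinal $\alpha$, and a $\subseteq$-increasing sequence $\seq{f_\beta}{\beta<\alpha}$ of partial functions from $\tau$ to $L_\gamma$ such that:
\begin{enumerate}
\item $\bigcup_{\beta<\alpha}f_\beta$ is onto $L_\gamma$,
\item $f_\beta\cap(\tau\times L_{\gamma'})\in L_\gamma$ for all $\beta<\alpha$ and $\gamma'<\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L_\gamma=J_\gamma$, and some constructible bounded subset of $\gamma$ is not in $J_\gamma$. Let $\sigma\ge\gamma$ be least such that $J_{\sigma+1}$ contains such a set. By minimality, any element of $J_\sigma$ that is a subset of an element of $J_\gamma$ belongs to $J_\gamma$.

There is $n$ such that the projecta of $J_\sigma$ satisfy $\omega\varrho_{n+1}<\gamma\le\omega\varrho_n$. Let $\tau=\omega\varrho_{n+1}$ and $\alpha=\omega\varrho_n$. The $n$th reduct $(J_{\varrho_n},A_n)$ is amenable, and by soundness there is a partial function $f$ from $\tau$ onto $J_{\varrho_n}$ that is $\Sigma_1$ over it, with parameters. For $\beta<\alpha$, let $f'_\beta$ consist of the pairs in $f\cap S_\beta$ that have a witness in $S_\beta$, where $S_\beta$ is a level of Jensen's auxiliary hierarchy. Amenability gives $f'_\beta\in J_{\varrho_n}\subseteq J_\sigma$. The functions $f_\beta=f'_\beta\cap(\tau\times L_\gamma)$ are as required.
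\end{proof}

\subsection{The Proof}

Assume that $0^\sharp$ does not exist, and let $\lambda=|H(\Theta)|$. By Proposition~\ref{lift}, it is enough to consider an internally unbounded set $N=K\cap H(\Theta)$, where $K$ is a $\mu$-model in a large $H(\chi)$ and $\Theta\in K$. Let $\pi:\bar K\to K$ be the inverse of the transitive collapse. Its critical point is $\delta:=K\cap\mu^+$, which is the successor of $\mu$ in $\bar K$. Let $\pi(\bar\lambda)=\lambda$. We record three properties of $\bar K$:
\begin{enumerate}[(P1)]
\item Every subset of $L_{\bar\lambda}$ of size less than $\mu$ is contained in some $w\in\bar K$ with $|w|^{\bar K}<\mu$.
\item If $\gamma\le\bar\lambda$ and $\cf^{\bar K}(\gamma)\ge\mu$, then $\cf(\gamma)=\mu$. In particular, $\cf(\delta)=\cf(\bar\lambda)=\mu$.
\item Every $w\in\bar K$ with $w\subseteq L_{\bar\lambda}$ and $|w|^{\bar K}\le\mu$ is contained in some $y\in L^{\bar K}$ with $|y|^{\bar K}\le\mu$.
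\end{enumerate}
Here (P1) is Proposition~\ref{lift} for $X=L_\lambda$. Property (P2) follows from (P1), using $|\bar K|=\mu$ and $\lambda^{<\mu}=\lambda$. Property (P3) is the covering lemma, transferred to $\bar K$ by elementarity.

\begin{lemma}\label{nocard}
No ordinal in $(\delta,\bar\lambda]$ is a cardinal in $L$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $P(\delta)\cap L\subseteq L_{\bar\lambda}$, so
\[
U=\{X\in P(\delta)\cap L:\delta\in\pi(X)\}
\]
is an ultrafilter on $P(\delta)\cap L$ that contains no bounded sets. We show that any countably many sets $X_n\in U$ have a common element. The ultrapower of $L$ by $U$ is then well-founded and its embedding moves $\delta$, contradicting Fact~\ref{sharp}.

By (P1) and (P3), there is a sequence $\seq{Y_i}{i<\tau}\in L^{\bar K}$ of subsets of $\delta$, with $\tau<\delta$, that lists every $X_n$. Its image under $\pi$ is $\seq{\pi(Y_i)}{i<\tau}$, which is in $L$. Thus $T=\{i<\tau:Y_i\in U\}$ is in $L$, and hence in $\bar K$. Let $Z=\bigcap_{i\in T}Y_i\in\bar K$. Since $\pi(T)=T$, we have $\delta\in\pi(Z)$. So $Z$ is a nonempty subset of $\bigcap_nX_n$.
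\end{proof}

Say that a function $g:\delta\to\bar K$ is \emph{locally internal} if $g\rest v\in\bar K$ for every $v\in\bar K\cap P_\mu(\delta)$. If $g$ is locally internal and $k\in\bar K$ is a function defined on its range, then $k\circ g$ is locally internal.

\begin{lemma}\label{surj}
Every nonzero ordinal $\gamma\le\bar\lambda$ is the range of a locally internal function.
\end{lemma}

\begin{proof}
Let $\gamma$ be the least counterexample. Then $\gamma>\delta$, and $\gamma$ is a cardinal in $\bar K$. If $\cf(\gamma)=\mu$, let $\gamma^*=\gamma$. Otherwise $\cf(\gamma)<\mu$, so $\gamma<\bar\lambda$, and we let $\gamma^*=(\gamma^+)^{\bar K}$. In both cases $\gamma^*\le\bar\lambda$, and $\cf(\gamma^*)=\mu$ by (P2). Define
\[
I=\{y\in L_{\gamma^*}:y\subseteq\gamma^*\text{ and }|y|^{\bar K}\le\mu\},
\]
ordered by inclusion. Then $I\in\bar K$ and $\bigcup I=\gamma^*$.

\begin{claim}\label{directed}
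If a cofinal subset of $I$ is the union of fewer than $\mu$ sets, then one of these sets is cofinal in $I$.
\end{claim}

\begin{proof}
It suffices to show that every $B\in P_\mu(I)$ has an upper bound in $I$. Since $\cf(\gamma^*)=\mu$, we have $B\subseteq L_{\gamma'}$ for some $\gamma'<\gamma^*$. By (P1), there is $w\in\bar K$ with $B\subseteq w\subseteq I\cap L_{\gamma'}$ and $|w|^{\bar K}<\mu$. By (P3), there is $y\in L^{\bar K}$ with $\bigcup w\subseteq y\subseteq\gamma'$ and $|y|^{\bar K}\le\mu$. As $\gamma^*$ is a cardinal in $\bar K$, condensation gives $y\in L_{\gamma^*}$. So $y\in I$.
\end{proof}

By Lemma~\ref{nocard}, we can apply Proposition~\ref{fine} to $\gamma^*$. This gives $\tau<\gamma^*$ and $\seq{f_\beta}{\beta<\alpha}$. Let $f=\bigcup_{\beta<\alpha}f_\beta$.

Either $|\tau|^{\bar K}<\gamma$, or else $|\tau|^{\bar K}=\gamma$ and $\cf(\gamma)<\mu$. In both cases the minimality of $\gamma$ implies that $\tau$ is the union of fewer than $\mu$ ranges of locally internal functions. By Claim~\ref{directed}, there is a locally internal $e:\delta\to\tau$ such that $I\cap\ran(f\circ e)$ is cofinal in $I$.

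If $\cf(\alpha)\ge\mu$, let $h=f$. If $\cf(\alpha)<\mu$, use Claim~\ref{directed} again to choose $h$ among the $f_\beta$ so that $I\cap\ran(h\circ e)$ is cofinal in $I$. Define $H:\delta\to I$ by letting $H(\xi)=h(e(\xi))$ if this value is defined and lies in $I$, and $H(\xi)=\emptyset$ otherwise. Then $\bigcup\ran(H)=\gamma^*$.

We check that $H$ is locally internal. Let $v\in\bar K\cap P_\mu(\delta)$. By the choice of $h$, there is $\beta<\alpha$ with $h\rest e[v]=f_\beta\rest e[v]$. Since $\cf(\gamma^*)=\mu$, there is $\gamma'<\gamma^*$ such that the values of this restriction lie in $L_{\gamma'}$. Hence $H\rest v$ is definable from $e\rest v$, $I$, and $f_\beta\cap(\tau\times L_{\gamma'})$, all of which belong to $\bar K$.

Finally, fix in $\bar K$ a sequence of surjections $s_y:\mu\to y\cup\{0\}$ for $y\in I$, and a bijection $\xi\mapsto(\xi_0,\xi_1)$ from $\delta$ to $\delta\times\mu$. The function $\xi\mapsto s_{H(\xi_0)}(\xi_1)$ is locally internal and has range $\gamma^*$. Replacing its values outside $\gamma$ by $0$, we contradict the choice of $\gamma$.
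\end{proof}

\begin{proof}[Proof of Theorem~\ref{strength}]
Let $g:\delta\to\bar\lambda$ be a locally internal surjection, let $F:\lambda\to H(\Theta)$ be a bijection in $K$, and put $G=F\circ\pi\circ g$. Then $G$ maps $\delta$ onto $N$. If $v\in K\cap P_\mu(\delta)$, then $v=\pi^{-1}(v)\in\bar K$ and $\pi(g\rest v)=(\pi\circ g)\rest v$. Hence
\begin{equation}\label{pieces}
G\rest v\in N\quad\text{for all }v\in K\cap P_\mu(\delta).
\end{equation}
Also, if $\seq{v_\xi}{\xi<\mu}$ is a filtration of $\delta$, then $\seq{G[v_\xi]}{\xi<\mu}$ is a filtration of $N$.

For (1), the model $K$ contains witnesses to $\mu^+\in I[\mu^+]$. So there is an increasing sequence $\seq{\alpha_\zeta}{\zeta<\mu}$, cofinal in $\delta$, whose proper initial segments belong to $K$. We may assume that $\alpha_0\ge\mu$. Fix in $K$ a sequence of bijections $e_\beta:\mu\to\beta$ for $\mu\le\beta<\mu^+$, and let $v_\xi=\bigcup_{\zeta<\xi}e_{\alpha_\zeta}[\xi]$. This defines a filtration of $\delta$ whose proper initial segments belong to $K$. The sequence $\seq{G[v_\zeta]}{\zeta<\xi}$ is definable from $G\rest v_\xi$ and $\seq{v_\zeta}{\zeta<\xi}$, so it belongs to $N$ by \eqref{pieces}. Thus $N$ is internally approachable.

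For (2), define $S$ and $\seq{\mathcal S_\alpha}{\alpha\in S}$ by recursion on $\alpha\in\mu^+\cap\cof(\mu)$. Put $\alpha$ into $S$ if
\[
P_\mu(\alpha)\setminus\bigcup_{\beta\in S\cap\alpha}\mathcal S_\beta
\]
is stationary in $P_\mu(\alpha)$, and in that case let $\mathcal S_\alpha$ be the intersection of this set with the range of some filtration of $\alpha$. By elementarity we may take the resulting sequence to be in $K$. Since $\DSS(\mu^+)$ fails, $S$ is nonstationary, and so $\delta\notin S$. Therefore $\bigcup_{\beta\in S\cap\delta}\mathcal S_\beta$ contains a club in $P_\mu(\delta)$. This union is a subset of $K$, because each of its terms is an element of $K$ of size $\mu$. So any filtration of $\delta$ has $v_\xi\in K$ for club many $\xi$. For these $\xi$ we have $G[v_\xi]\in N$ by \eqref{pieces}, and so $N$ is internally club.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mahlo}]
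Suppose that $\mu^+$ is not Mahlo in $L$. Then $0^\sharp$ does not exist. Moreover $\square_\mu$ holds \cite{Jensen}, and hence $\mu^+\in I[\mu^+]$. So Theorem~\ref{strength}(1) rules out the separation. Conversely, from a Mahlo cardinal one can force that stationarily many $N\in[H(\aleph_2)]^{\aleph_1}$ are internally stationary but not internally club \cite{K09,Levine}.
\end{proof}

\section{Further Directions}

The most immediate problem is whether the case distinction in Theorem~\ref{main} is needed. By Lemma~\ref{covlemma}, it could be removed by proving that every regular $\mu\ge\aleph_2$ satisfies $\Cov(\mu,\rho)$ for some $\rho$, but Lemma~\ref{mahlolemma} suggests that less may suffice.

\begin{question}
Does $\ZFC$ prove the conclusion of Theorem~\ref{main} for every regular $\mu\ge\aleph_2$?
\end{question}

The external points that arise from disjoint stationary sequences have countable cofinality, as we saw in the proof of Theorem~\ref{sequences}. We do not know whether there can be others.

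\begin{question}
Is it consistent that for stationarily many internally unbounded $N\in[H(\Theta)]^{\aleph_2}$, the external part of $N$ has stationary intersection with $\aleph_2\cap\cof(\aleph_1)$?
\end{question}

Finally, there is a wide gap between the lower bound from Theorem~\ref{strength} and the upper bound from \cite{Jakob2}.

\begin{question}
How strong is the statement that $\mu^+\in I[\mu^+]$ while stationarily many $N\in[H(\Theta)]^\mu$ are internally unbounded but not internally approachable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor. Cardinal arithmetic. In \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{AS} U. Abraham and S. Shelah. Forcing closed unbounded sets. \emph{J. Symbolic Logic} 48 (1983).

\bibitem{Cox} S. Cox. Forcing axioms, approachability, and stationary set reflection. \emph{J. Symbolic Logic} 86 (2021).

\bibitem{Eisworth} T. Eisworth. Covering numbers and pcf theory. arXiv:2611.17157.

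\bibitem{FT} M. Foreman and S. Todor\v{c}evi\'c. A new L\"owenheim--Skolem theorem. \emph{Trans. Amer. Math. Soc.} 357 (2005).

\bibitem{FK} S.-D. Friedman and J. Krueger. Thin stationary sets and disjoint club sequences. \emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{GK} T. Gilton and J. Krueger. A note on the eightfold way. \emph{Proc. Amer. Math. Soc.} 148 (2020).

\bibitem{Jakob1} H. Jakob. Disjoint stationary sequences on an interval of cardinals. arXiv:2309.01986.

\bibitem{Jakob2} H. Jakob. Cascading variants of internal approachability. arXiv:2404.18571.

\bibitem{JL} H. Jakob and M. Levine. Distinguishing internally club and approachable on an infinite interval. arXiv:2404.15230.

\bibitem{Jech} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{Jensen} R. B. Jensen. The fine structure of the constructible hierarchy. \emph{Ann. Math. Logic} 4 (1972).

\bibitem{K07} J. Krueger. Internally club and approachable. \emph{Adv. Math.} 213 (2007).

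\bibitem{K08a} J. Krueger. Internal approachability and reflection. \emph{J. Math. Log.} 8 (2008).

\bibitem{K08b} J. Krueger. Internally club and approachable for larger structures. \emph{Fund. Math.} 201 (2008).

\bibitem{K09} J. Krueger. Some applications of mixed support iterations. \emph{Ann. Pure Appl. Logic} 158 (2009).

\bibitem{Levine} M. Levine. On disjoint stationary sequences. \emph{Pacific J. Math.} 332 (2024). arXiv:2301.02634.

\bibitem{Sh351} S. Shelah. Reflecting stationary sets and successors of singular cardinals. \emph{Arch. Math. Logic} 31 (1991).

\bibitem{ShCA} S. Shelah. \emph{Cardinal Arithmetic}. Oxford University Press, 1994.

\bibitem{Sh460} S. Shelah. The generalized continuum hypothesis revisited. \emph{Israel J. Math.} 116 (2000).

\bibitem{Sh580} S. Shelah. Strong covering without squares. \emph{Fund. Math.} 166 (2000). arXiv:math/9604243.

\end{thebibliography}

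\end{document}
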